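\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbW}{\mathbb W}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Mot}{\mathsf M}
\newcommand{\Desc}{\mathsf{Desc}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Hom}{Hom}
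\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Additive invariants via descent of noncommutative motives]{Additive invariants of generically split varieties\\ via descent of noncommutative motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Building on work of Panin and Merkurjev--Panin, Tabuada expressed the additive invariants of twisted projective homogeneous varieties and of toric varieties in terms of separable algebras. In this article we dispense with the group action. We prove that each conclusion of Tabuada's theorem holds for an arbitrary smooth projective variety as soon as it holds over the function field of a smooth projective variety $Y$ with $\chi(\cO_Y)=1$. This characterizes the varieties for which these conclusions hold. As an application, we compute all additive invariants of all generically split varieties. We also construct a threefold over $\bbC(t)$ which shows that the condition on $Y$ can be neither dropped nor replaced by a condition on the Galois action. This threefold yields a counterexample to the first case of a conjecture of Lavrenov and Sechin.
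\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Additive invariants}
Let $k$ be a field. An \emph{additive invariant} is a functor $E$, from small dg categories over $k$ to an additive category, which inverts derived Morita equivalences and turns semi-orthogonal decompositions into direct sums; see \cite[Def.~1.2]{Ta}. Algebraic $K$-theory, cyclic homology and topological Hochschild homology are examples. Every additive invariant factors through a universal one, denoted by $U$. The object $U(X)$ is the \emph{noncommutative motive} of the scheme $X$.

\subsection*{Homogeneous and toric varieties}
Extending the $K$-theoretic computations of Panin \cite{Pa} and Merkurjev--Panin \cite{MP}, Tabuada proved in \cite[Thm.~2.1]{Ta} the following statements for every additive invariant $E$.
\begin{itemize}
\item[(i)] Let $X$ be the twist of $G/P$ by a cocycle with values in the split semisimple group $G$. Then $E(X)\simeq\bigoplus_iE(A_i)$, where the $A_i$ are central simple algebras.
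\item[(ii)] Let $X$ be a smooth projective variety carrying a torsor, under a reductive group, which is equivariantly an open subset of a linear representation. Then $E(X)$ is a direct summand of $E(A)$ for a separable algebra $A$. Toric models are of this kind.
\end{itemize}
Both statements have since been refined. Tabuada and Van den Bergh \cite{TV} classified the direct sums of motives of central simple algebras. Ananyevskiy and Samokhin \cite{AS} lifted (i) to a semi-orthogonal decomposition. In (ii), the direct summand has been identified with the motive of a separable algebra for toric surfaces \cite{Xi}, for several families in higher dimension \cite{BDM}, and for toric Fano varieties \cite{Fano}. For surfaces, Gille \cite{Gi} obtained a result of the same type for Chow motives without any group action.

\subsection*{Splitting fields}
Which varieties satisfy the conclusions of (i) and (ii)? The motive must become trivial, that is, a sum of copies of the unit, over $k_\sep$. Moreover, the Galois module $K_0(X_{k_\sep})$ must be trivial in case (i), and a direct summand of a permutation module in case (ii).

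A conjecture of Lavrenov and Sechin \cite[Introduction]{LS}, which grew out of the guiding principle of \cite{SS}, predicts that in case (i) nothing more is needed modulo a prime $p$. Its first case reads as follows. Let $k$ be of characteristic zero and contain the $p$-power roots of unity. If a Chow motive is split over $\overline k$ and split with rational coefficients, then its $K_0/p$-motive is a sum of Tate twists of invertible motives attached to classes in the groups $H^2(k,\bbZ/p^r)$. For summands of projective homogeneous varieties this is essentially Panin's theorem. Lavrenov and Sechin also study how decompositions of Morava motives at the prime $2$ change over function fields of quadrics. Theirs is the earlier work closest to this article.

We will see that the answer is governed by the following integer.

\begin{definition}
Given a nonempty smooth projective $k$-scheme $Y$, let $\epsilon(Y)$ be the positive generator of the image of the Euler characteristic $\chi\colon K_0(Y)\to\bbZ$.
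\end{definition}

Since $\epsilon(Y)$ divides $\chi(\cO_Y)$, we have $\epsilon(Y)=1$ for every projective homogeneous variety and, in characteristic zero, for every rationally connected variety. Such varieties need not have a zero-cycle of degree one.

\section{Statement of results}

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be smooth projective schemes over an arbitrary field $k$, with $Y$ geometrically connected, and let $F:=k(Y)$. Let $E$ range over the additive invariants with values in a $\bbZ[1/\epsilon(Y)]$-linear category; when $\epsilon(Y)=1$, these are all additive invariants.
\begin{itemize}
\item[(i)] If $U(X_F)\simeq\bigoplus_{i=1}^nU(B_i)$ for central simple $F$-algebras $B_i$, then there exist central simple $k$-algebras $A_1,\ldots,A_n$ such that, for every $E$,
$$E(X)\simeq\bigoplus_{i=1}^nE(A_i).$$
If the $B_i$ are split, then the $A_i$ can be chosen to be split by $F$.
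\item[(ii)] If $U(X_F)$ is a direct summand of $U(B)$ for a separable $F$-algebra $B$, then there exists a separable $k$-algebra $A$ such that $E(X)$ is a direct summand of $E(A)$ for every $E$.
\end{itemize}
\end{theorem}

The proof applies to every direct summand of $U(X)$. The theorem gives the following answer to the above question.

\begin{corollary}\label{cor:iff}
Let $X$ be a smooth projective $k$-scheme, and let $Y$ range over the smooth projective geometrically connected $k$-schemes with $\chi(\cO_Y)=1$.
\begin{itemize}
\item[(i)] The motive $U(X)$ is a sum of motives of central simple algebras if and only if it becomes trivial over some $k(Y)$.
\item[(ii)] The motive $U(X)$ is a direct summand of the motive of a separable algebra if and only if, over some $k(Y)$, it becomes a direct summand of the motive of a commutative separable algebra.
\end{itemize}
\end{corollary}

One would like to avoid inverting $\epsilon(Y)$ or, better, to assume only the necessary conditions over $k_\sep$. Both strengthenings are false.

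\begin{theorem}\label{thm:sharp}
Let $k:=\bbC(t)$, $L:=k(\sqrt t)$, and let $q\in\bbC[x]$ be a monic quartic with distinct roots. The threefold $y^2-tz^2=q(x_1)q(x_2)$ has a smooth projective model $X$ with the following properties.
\begin{itemize}
\item[(i)] The set $X(k)$ is nonempty, $X_L$ has a full exceptional collection, and $K_0(X_L)$ is a permutation $\Gal(L/k)$-module.
\item[(ii)] The motive $U(X)$ is not a direct summand of $U(A)$ for any separable $k$-algebra $A$.
\item[(iii)] The Chow motive of $X$ has a direct summand which is split over $L$ and split with rational coefficients, but whose $K_0/2$-motive is not split.
\item[(iv)] There is a smooth projective geometrically connected $k$-scheme $Y$ such that $U(X_{k(Y)})$ is the motive of a commutative separable $k(Y)$-algebra.
\end{itemize}
\end{theorem}

Since $H^2(\bbC(t),\bbZ/2^r)=0$, item (iii) disproves the conjecture of \cite{LS} recalled above, for $p=2$.

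The proof of Theorem~\ref{thm:main} studies descent data with entries in $K_0(Y\times Y)$. A class of Euler characteristic one provides an averaging operator. It follows that, modulo $p$, the descent data are controlled by a linearly reductive infinitesimal group scheme, which is diagonalizable by Nagata's theorem (\S\ref{sec:descent}). A $p$-adic logarithm then shows that its characters come from line bundles (\S\ref{sec:log}). The Galois action is treated in \S\ref{sec:Brauer}.

\section{Applications}

\subsection*{Generically split varieties}
The choice $Y=X$ leads to a closed formula. Let $\Br(k(X)/k)$ be the kernel of $\Br(k)\to\Br(k(X))$.

\begin{theorem}\label{thm:generic}
Let $X$ be a smooth projective geometrically connected $k$-scheme.
\begin{itemize}
\item[(i)] The motive $U(X)$ is a direct summand of the motive of a separable algebra if and only if $U(X_{k(X)})$ is.
\item[(ii)] Assume that $U(X_{k(X)})$ is trivial of rank $n$. Then $\Br(k(X)/k)$ is finite, its order $b$ divides $n$, and for every additive invariant $E$ we have
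$$E(X)\simeq\bigoplus_{[A]\in\Br(k(X)/k)}E(A)^{\oplus n/b}.$$
\end{itemize}
\end{theorem}

Item (ii) applies whenever $X_{k(X)}$ is cellular or has a full exceptional collection of objects with endomorphism ring $k(X)$. Item (i) allows one to assume that $X$ has a rational point. For example, it reduces toric varieties to toric models. It also removes the hypothesis on zero-cycles from the $K$-theoretic form of Gille's theorem.

\begin{corollary}\label{cor:surfaces}
Let $X$ be a smooth projective geometrically rational surface over a field of characteristic zero. Then $U(X)$ is a direct summand of the motive of a separable algebra if and only if $\Pic(X_{k_\sep})$ is a direct summand of a permutation module.
\end{corollary}

\subsection*{Other splitting varieties}

\begin{example}[Complete intersections]
Let $Y$ be a smooth Fano complete intersection of dimension at least three. Then $\chi(\cO_Y)=1$ and $\Pic(Y_{k_\sep})$ is generated by $\cO(1)$, so that $\Br(k(Y)/k)=0$. Hence, if $U(X_{k(Y)})$ is trivial of rank $n$, then $E(X)\simeq E(k)^{\oplus n}$ for every additive invariant $E$.
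\end{example}

\begin{example}[Inner twists]
Let a split semisimple group $G$ act on a smooth projective variety $X$, and assume that a split maximal torus has exactly $n$ fixed points, all rational. Given a cocycle $\gamma$, the twist ${}_\gamma X$ becomes cellular over the function field of the twisted variety of Borel subgroups, by the Bia{\l}ynicki-Birula decomposition. Therefore $E({}_\gamma X)\simeq\bigoplus_{i=1}^nE(A_i)$. For $X=G/P$ this recovers the decomposition of \cite[Thm.~2.1(i)]{Ta}, though not its indexing by a basis of the representation ring.
\end{example}

\medbreak\noindent\textbf{Notations:}
In \S\ref{sec:motives}--\ref{sec:proof}, the letter $R$ stands for $\bbZ[1/m]$ or for the ring $\bbZ_p$ of $p$-adic integers. Given an abelian group $N$ and a commutative ring $R'$, we write $N_{R'}$ for $N\otimes_\bbZ R'$.

\section{Noncommutative motives over a base}\label{sec:motives}

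Consider the category whose objects are the pairs $(X,A)$, with $X$ smooth projective and $A$ separable, whose morphisms are the groups $K_0(X\times X',A^\op\otimes A')_R$, and whose composition is convolution. Let $\Mot(k)_R$ be its idempotent completion. By \cite[Thm.~6.10]{Ta}, this is a full tensor subcategory of the category of noncommutative Chow motives with coefficients in $R$. Accordingly, we write $U(X)$, $U(A)$ and $\one:=U(k)$ for its basic objects.

We call a motive \emph{trivial} if it is isomorphic to some $\one^{\oplus n}$, \emph{separable} if it is a direct summand of some $U(A)$, and \emph{Artin} if it is a direct summand of some $U(A)$ with $A$ commutative. Direct summands of trivial motives are trivial, because $R$ is a principal ideal domain. Put $K_0(M):=\Hom(\one,M)$, and let $\Lambda(M)$ be the Galois module $K_0(M_{k_\sep})$. The functor $\Lambda$ is faithful on separable motives, since $K_0(A)\to K_0(A_{k_\sep})$ is injective for every separable $A$. It is an equivalence from Artin motives to direct summands of permutation modules; see \cite[Prop.~1.7]{MP}.

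\begin{lemma}\label{lem:Chow}
Let $X$ be smooth, projective and connected, of dimension $d$. Assume that the diagonal in $\CH^d(X\times X)$ is a sum of transfers, from finite separable extensions of $k$, of external products. Then $U(X)$ is Artin.
\end{lemma}
\begin{proof}
Replacing subvarieties by their structure sheaves, we obtain an endomorphism $\pi$ of $U(X)$ which factors through an Artin motive and such that $\id-\pi$ is supported in codimension greater than $d$. Convolution of classes supported in codimensions $a$ and $b$ is supported in codimension $a+b-d$. Hence $\id-\pi$ is nilpotent and $\pi$ is invertible.
\end{proof}

\subsection*{Spreading out}
Let $S$ be a regular separated noetherian $k$-scheme. Using the groups $K_0(S\times X\times X',A^\op\otimes A')_R$ and convolution relative to $S$, we obtain groups $\Hom_S(M,N)$ of \emph{morphisms over $S$}, contravariant in $S$. The next lemma is a $K$-theoretic form of Rost's nilpotence argument; compare \cite{VZ} and \cite[App.~A]{LS}.

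\begin{lemma}\label{lem:spread}
Let $S$ be a smooth connected variety with function field $K$. The map $\Hom_S(M,N)\to\Hom(M_K,N_K)$ is surjective and, for $M=N$, its kernel consists of nilpotent elements. In particular, isomorphisms and split monomorphisms over $K$ lift to morphisms of the same kind over $S$.
\end{lemma}
\begin{proof}
We may assume that $M$ and $N$ are pairs. Surjectivity follows from the localization sequence. Let $f\in\End_S(M)$ vanish over $K$.

A class over a discrete valuation ring which vanishes over the fraction field is in the image of $i_*$, where $i$ is the inclusion of the closed fibre. Since $i^*i_*=0$, it also vanishes over the residue field. Applying this along a regular system of parameters, we see that $f$ vanishes over the residue field of every point of $S$.

Now let $Z\subset S$ be closed and integral, and let $g$ be the class of a coherent sheaf over $Z$. By the projection formula, $f\circ g$ is the direct image of a class of coherent sheaves over $Z$ which vanishes over $k(Z)$. By localization, it is supported over a proper closed subset of $Z$. Thus composition with $f$ lowers the filtration by dimension of support in $S$, and $f^{\dim S+1}=0$.
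\end{proof}

\subsection*{Integration}
Let $Y$ be smooth, projective and connected, and let $\eta\in K_0(Y)_R$ satisfy $\chi(\eta)=1$. Multiplication by $\eta$ followed by direct image defines
$$\textstyle\int\colon\Hom_{S\times Y}(M,N)\longrightarrow\Hom_S(M,N).$$
This map commutes with flat pull-back in $S$. By the projection formula, for morphisms $a,b$ defined over $S$ we have $\int(afb)=a(\int f)b$ and $\int a=a$. On powers of $Y$, subscripts will denote pull-back from the corresponding factors, and $\int_i$ integration over the $i$th factor.

\begin{lemma}\label{lem:integration}
With $Y$ and $\eta$ as above, the following holds.
\begin{itemize}
\item[(i)] Pull-back identifies $\Hom(M,N)$ with $\{f\in\Hom_Y(M,N)\mid f_1=f_2\}$.
\item[(ii)] An endomorphism of $M$ which vanishes over $k(Y)$ is nilpotent.
\item[(iii)] If $M_{k(Y)}$ is a direct summand of $N_{k(Y)}$, then $M$ is a direct summand of $N\otimes U(Y)$.
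\end{itemize}
\end{lemma}
\begin{proof}
Pull-back has the left inverse $\int$. If $f_1=f_2$, then applying $\int_2$ shows that $f$ is the pull-back of $\int f$. This proves (i), and (ii) follows from Lemma~\ref{lem:spread}. In (iii), that lemma provides $a\in\Hom_Y(M,N)$ and $b\in\Hom_Y(N,M)$ with $ba=\id$. The classes $a$ and $\eta b$ define morphisms $M\to N\otimes U(Y)\to M$ whose composition is $\int ba=\id$.
\end{proof}

\section{Descent data}\label{sec:descent}

In \S\ref{sec:descent}--\ref{sec:Brauer} we fix a smooth projective geometrically connected $k$-scheme $Y$, with function field $F$, and a class $\eta\in K_0(Y)_R$ with $\chi(\eta)=1$. For every commutative $R$-algebra $R'$, the kernel of the rank map $\rk\colon K_0(Y^i)_{R'}\to R'$ has vanishing $(i\dim Y+1)$st power. We apply $\rk$ to matrices \emph{entry by entry}.

\begin{definition}
The objects of the category $\Desc(R')$ are the matrices $g\in\mathrm{GL}_n(K_0(Y^2)_{R'})$, $n\geq0$, such that $g_{13}=g_{12}g_{23}$. We call $n$ the \emph{size} of $g$. A morphism $g\to h$ is a matrix $f$ over $K_0(Y)_{R'}$ such that $f_1g=hf_2$.
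\end{definition}

Note that $\rk(g)=1$, since this matrix is invertible and idempotent. The Kronecker product and the inverse transpose make $\Desc(R')$ into a rigid symmetric monoidal category. If $R'$ is local, then so is $K_0(Y)_{R'}$. In that case idempotents split in $\Desc(R')$, because an idempotent matrix over a local ring is conjugate to a diagonal one.

Let $M\in\Mot(k)_R$ be trivial over $F$. By Lemma~\ref{lem:spread}, there is an isomorphism $u\colon\one^{\oplus n}\to M$ over $Y$. We call $g:=u_1^{-1}u_2\in\Desc(R)$ a \emph{descent datum} of $M$. If $h$ is a descent datum of $N$, then Lemma~\ref{lem:integration}(i) says that
\begin{equation}\label{eq:ff}
\Hom(M,N)=\Hom(g,h).
\end{equation}

\begin{lemma}[Averaging]\label{lem:average}
Let $g,h\in\Desc(R')$ and let $f$ be any matrix over $K_0(Y)_{R'}$ of the appropriate shape. For every $\theta\in K_0(Y)_{R'}$, the matrix $\mathrm{pr}_{1*}(\theta_2hf_2g^{-1})$ is a morphism $g\to h$. Denote it by $f^\natural$ when $\theta=\eta$. Then:
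\begin{itemize}
\item[(i)] $f^\natural=f$ if $f$ is a morphism, and $(fb)^\natural=f^\natural b$ for every morphism $b\colon g'\to g$;
\item[(ii)] if $g=h$ and $\tr(f)=1$, then $\tr(f^\natural)=1$;
\item[(iii)] $\Hom(g,h)\otimes_{R'}R''=\Hom(g_{R''},h_{R''})$ for every commutative $R'$-algebra $R''$.
\end{itemize}
\end{lemma}
\begin{proof}
On $Y^3$ we have $(h_{13}f_3g_{13}^{-1})g_{12}=h_{12}(h_{23}f_3g_{23}^{-1})$. Multiplying by $\theta_3$ and pushing forward to $Y^2$ gives the first claim. Item (i) follows from the identities $hf_2g^{-1}=f_1$ and $b_2g'^{-1}=g^{-1}b_1$, which hold for morphisms. Item (ii) follows from the invariance of the trace under conjugation. By (i), $\Hom(g,h)$ is the image of the projector $\natural$, which commutes with extension of coefficients. This proves (iii).
\end{proof}

Let $p$ be a prime which is not invertible in $R$, let $\kappa:=\overline{\bbF}_p$, and let $\bbW$ be the ring of Witt vectors of $\kappa$. The trace argument in the next proof is modeled on \cite{Ja}. For twisted flag varieties, finite Hopf algebras were used to control motivic decompositions in \cite{PS}.

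\begin{proposition}\label{prop:Nagata}
Every nonzero object of $\Desc(\bbW)$ has a direct summand of size one.
\end{proposition}
\begin{proof}
Let $\mathsf T$ be the category with the same objects as $\Desc(\kappa)$ whose morphisms are the matrices $\rk(f)$, for $f$ a morphism of $\Desc(\kappa)$. It is rigid, $\End(\one)=\kappa$, and $g\mapsto\kappa^n$ is a faithful tensor functor. It is idempotent complete, because idempotents lift modulo nilpotent ideals.

Let $f$ be an endomorphism of $g\in\Desc(\kappa)$ with $\rk(f)\neq0$. Some entry of $f$ is a unit, so there is a matrix $f'$ with $\tr(f'f)=1$. By Lemma~\ref{lem:average}, $\tr((f')^\natural f)=1$. Thus the left ideal of $\End_{\mathsf T}(g)$ generated by $\rk(f)$ is not nilpotent. Hence all endomorphism algebras in $\mathsf T$ are semisimple, and $\mathsf T$ is semisimple abelian by \cite[Lemma~2]{Ja}. By Tannaka duality \cite[Thm.~2.11]{DM}, it is the category of representations of an affine group scheme $\mathbf G$ over $\kappa$. Let $\rho_g\colon\mathbf G\to\mathrm{GL}_n$ be the representation corresponding to $g$.

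Write $g^{[p]}$ for the matrix obtained by raising the entries of $g$ to the $p$th power. Both $g^{[p]}$ and $\Sym^pg$ belong to $\Desc(\kappa)$. The standard surjection $g^{\otimes p}\to\Sym^pg$ and the injection $g^{[p]}\to\Sym^pg$, $e_i\mapsto e_i^p$, are morphisms given by constant matrices. Consequently $\rho_{\Sym^pg}=\Sym^p\rho_g$ and $\rho_{g^{[p]}}=\rho_g^{[p]}$. For $p^r>2\dim Y$ we have $g^{[p^r]}=1$, which is a sum of unit objects. So the image of $\rho_g$ lies in the $r$th Frobenius kernel of $\mathrm{GL}_n$. This image is therefore connected, and it is linearly reductive because $\mathsf T$ is semisimple. By Nagata's theorem \cite[IV, \S3, 3.6]{DG}, a connected linearly reductive algebraic group scheme over $\kappa$ is diagonalizable. Hence every object of $\mathsf T$ is a sum of objects of size one.

Now let $g\in\Desc(\bbW)$ be of size $n\geq1$. By Lemma~\ref{lem:average}(iii), $\End(g)$ surjects onto $\End_{\mathsf T}(g_\kappa)$. This map factors through the image of $\End(g)$ in $M_n(\bbW)$, which is a finite $\bbW$-algebra and a quotient of $\End(g)$ by a nilpotent ideal. Since $\bbW$ is complete, a projector onto a line in $\End_{\mathsf T}(g_\kappa)$ lifts to an idempotent of $\End(g)$. Its image has size one.
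\end{proof}

\section{From descent data to central simple algebras}\label{sec:log}

\subsection*{The logarithm}
The map $\ell$ below is, up to sign, given by the formula for the $K(1)$-local logarithm in Rezk \cite{Re}.

\begin{proposition}\label{prop:log}
Let $S$ be smooth, projective and connected, and let $I(S)$ be the kernel of $\rk\colon K_0(S)_\bbW\to\bbW$. There is an exact sequence, natural in $S$,
$$0\longrightarrow\Pic(S)\otimes\bbZ_p\longrightarrow1+I(S)\stackrel{\ell}{\longrightarrow}I(S)\longrightarrow0,$$
whose first map sends $\cL\otimes1$ to $[\cL]$.
\end{proposition}
\begin{proof}
On a $\lambda$-ring we have $\psi^p(x)=x^p+p\,\delta(x)$, where $\delta$ is a universal integral polynomial in $\lambda^1,\ldots,\lambda^p$. The operation $\delta$ vanishes on line bundles and satisfies
\begin{align*}
\delta(x+y)&=\delta(x)+\delta(y)-\textstyle\sum_{0<i<p}\frac1p\binom pi x^iy^{p-i},\\
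\delta(xy)&=x^p\delta(y)+y^p\delta(x)+p\,\delta(x)\delta(y).
\end{align*}
In other words, $K_0(S)$ is a $\delta$-ring in the sense of Joyal \cite{Jo}. So is $\bbW$, by means of its Frobenius $\phi$, and hence so is the tensor product $K_0(S)_\bbW$.

Let $I^{(d)}$ be the $\gamma$-filtration of $K_0(S)$, tensored with $\bbW$. It is finite and multiplicative, $I^{(1)}=I(S)$, and $I^{(1)}/I^{(2)}=\Pic(S)\otimes\bbW$. For $d\geq1$ and $x\in I^{(d)}$ we have
\begin{equation}\label{eq:delta}
\delta(x)\equiv p^{d-1}(\id\otimes\phi)(x)\pmod{I^{(d+1)}}.
\end{equation}
Indeed, by the two identities above it suffices to check this for products of $\gamma$-operations of rank zero classes in $K_0(S)$. After replacing $S$ by an affine bundle which is an affine scheme, such a product is pulled back from a product of Grassmannians. There the associated graded ring is torsion-free, and the claim follows from the standard congruence $\psi^p(x)\equiv p^dx$; see \cite[II, Prop.~4.9]{We}.

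For $u\in1+I(S)$ put $\vartheta(u):=\delta(u)/u^p\in I(S)$ and
$$\ell(u):=\sum_{j\geq1}(-1)^j\,\frac{p^{j-1}}{j}\,\vartheta(u)^j.$$
This sum is finite and has coefficients in $\bbZ_{(p)}$. It is the series $-\frac1p\log(1+p\vartheta)$, and $\vartheta(uv)=\vartheta(u)+\vartheta(v)+p\,\vartheta(u)\vartheta(v)$. Hence $\ell$ is a homomorphism. For $x\in I^{(d)}$ we have $\delta(1+x)\equiv\delta(x)-x$ modulo $I^{(d+1)}$. By \eqref{eq:delta}, $\ell$ therefore maps $1+I^{(d)}$ to $I^{(d)}$ and induces $\id\otimes(1-p^{d-1}\phi)$ on the $d$th graded piece.

For $d\geq2$, the operator $1-p^{d-1}\phi$ is bijective on $\bbW$. So $\ell\colon1+I^{(2)}\to I^{(2)}$ is bijective. For $d=1$, the sequence $0\to\bbZ_p\to\bbW\xrightarrow{1-\phi}\bbW\to0$ is exact, and it remains so after tensoring with $\Pic(S)$ because $\bbW$ is torsion-free. By the snake lemma, $\ell$ is surjective and its kernel maps isomorphically onto $\Pic(S)\otimes\bbZ_p$. Finally, $\ell([\cL])=0$.
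\end{proof}

\subsection*{Line bundles}
Let $\cZ\subset\Pic(Y^2)$ be the subgroup of those $\cL$ such that $\cL_{13}\simeq\cL_{12}\otimes\cL_{23}$. Each $\cL\in\cZ$ defines an object $[\cL]$ of $\Desc(R)$ of size one.

\begin{lemma}\label{lem:algebra}
For every $\cL\in\cZ$ there is a central simple $k$-algebra $A$, split by $F$, such that $[\cL]$ is a descent datum of $U(A)$.
\end{lemma}
\begin{proof}
Choose a finite Galois extension $l/k$ and $y\in Y(l)$, and let $\cN:=\cL|_{y\times Y}$. The cocycle identity gives $\cL_l\simeq\cN_1^{-1}\otimes\cN_2$. Restricting this isomorphism to the conjugates of $y$, we see that $\cN$ is isomorphic to its Galois conjugates. So the direct image $\cE$ of $\cN$ on $Y$ satisfies $\cE_l\simeq\cN^{\oplus[l:k]}$. Hence $A:=\End(\cE)^\op$ is central simple and $\cO_Y\otimes A^\op\simeq\mathcal End(\cE)$; in particular $F$ splits $A$. By Morita theory, $[\cE]$ is an isomorphism $\one\to U(A)$ over $Y$ with inverse $[\cE^\vee]$. The resulting descent datum is the class of the line bundle $\cE_2\otimes_A\cE_1^\vee$. This line bundle is isomorphic to $\cL$ over $l$, hence over $k$ by Hilbert's Theorem 90.
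\end{proof}

\begin{theorem}\label{thm:split}
If $M\in\Mot(k)_R$ is trivial of rank $n$ over $F$, then $M\simeq\bigoplus_{i=1}^nU(A_i)$ for central simple $k$-algebras $A_i$ split by $F$.
\end{theorem}
\begin{proof}
Assume that $n\geq1$, and let $g$ be a descent datum of $M$. For $\cL\in\cZ$ put
$$N(\cL):=\{\rk(s)\mid s\in\Hom([\cL],g)\}\subset R^n.$$

Fix a prime $p$ not invertible in $R$, and $r$ with $p^r>2\dim Y$. Then the $p^r$th power of every element of $1+I(Y^2)$ is congruent to $1$ modulo $p$. By Proposition~\ref{prop:Nagata}, $g_\bbW$ has a direct summand $c\in1+I(Y^2)$. We have $\ell(c)_{13}=\ell(c)_{12}+\ell(c)_{23}$. Applying $\int_3$ gives $\ell(c)=b_1-b_2$ with $b:=\int_2\ell(c)$. Subtracting a constant, we may assume that $b\in I(Y)$. By Proposition~\ref{prop:log}, $b=\ell(a)$ for some $a\in1+I(Y)$. The object $c':=a_1^{-1}ca_2$ is isomorphic to $c$ and satisfies $\ell(c')=0$. So $c'$ lies in $\Pic(Y^2)\otimes\bbZ_p$ and, by the cocycle identity and the flatness of $\bbZ_p$, in
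$$\cZ\otimes\bbZ_p=\cZ\otimes1+p^r(\cZ\otimes\bbZ_p).$$
Thus $c'\equiv[\cL_p]$ modulo $p$ for some $\cL_p\in\cZ$. In particular, $[\cL_p]_\kappa$ is a direct summand of $g_\kappa$. By Lemma~\ref{lem:average}(iii), we conclude that
\begin{equation}\label{eq:local}
N(\cL)\not\subset pR^n\quad\text{for every }\cL\in\cL_p+p^r\cZ.
\end{equation}

Let $y\in Y$ be a closed point, of degree $d$. Lemma~\ref{lem:average}, with $\theta=[\cO_y]$, shows that $N(\cL)\supset dR^n$ for every $\cL$. By the Chinese remainder theorem, a single $\cL\in\cZ$ satisfies the congruence in \eqref{eq:local} for all primes $p$ which divide $d$ and are not invertible in $R$. Then $N(\cL)$ is not contained in $pR^n$ for any prime $p$ of $R$. By the theory of elementary divisors, it contains a unimodular vector $\rk(s)$.

The column $s$ is then unimodular over $K_0(Y)_R$. Choose a row $s'$ with $s's=1$. By Lemma~\ref{lem:average}(i), $(s')^\natural s=1$, so $[\cL]$ is a direct summand of $g$. By \eqref{eq:ff} and Lemma~\ref{lem:algebra}, $M\simeq U(A)\oplus M'$ with $A$ split by $F$. The motive $M'_F$ is trivial of rank $n-1$, and we conclude by induction.
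\end{proof}

\section{The Brauer obstruction}\label{sec:Brauer}

\begin{lemma}\label{lem:lattice}
Let $M\in\Mot(k)_R$ be such that $M_F$ is separable. Then $M_L$ is trivial for some finite Galois extension $L/k$, and $\Lambda(M)=K_0(M_L)$ is a direct summand of a permutation $R[\Gal(L/k)]$-module.
\end{lemma}
\begin{proof}
The motive $M$ is trivial over a finite separable extension of $F$, which is the function field of a smooth $k$-variety $S$. By Lemma~\ref{lem:spread}, it is trivial over $S$, and hence over a closed point of $S$ with separable residue field. This gives $L$. Now $\Lambda(M)=\Lambda(M_F)$ is a direct summand of a permutation module over $\Gal(F_\sep/F)$. Take invariants under $\Gal(F_\sep/LF)$ and note that $\Gal(LF/F)=\Gal(L/k)$.
\end{proof}

Let $L/k$ be a finite Galois extension with group $\Gamma$. The functor $\mathcal A\mapsto K(\mathcal A\otimes_kL)$ is an additive invariant with values in the homotopy category of spectra with $\Gamma$-action. Hence, for $H\subset\Gamma$, the homotopy fixed point spectral sequence of $H$ is functorial for correspondences. Tensoring its differential $d_2$ with $R$ and passing to direct summands, we obtain homomorphisms
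$$\partial_H\colon K_0(M_L)^H\longrightarrow H^2(H,K_1(M_L)).$$
They are natural in $M\in\Mot(k)_R$ and compatible with extensions of $k$ linearly disjoint from $L$. When $M_L$ is trivial, the product identifies $K_1(M_L)$ with $K_0(M_L)\otimes_\bbZ L^\times$.

If $A$ is central simple and split by $L$, then $\partial_\Gamma$ sends the class of the simple $A_L$-module $V$ to $\pm[A]\in H^2(\Gamma,L^\times)_R$; compare \cite{KL}. Indeed, the groupoid of simple $A_L$-modules maps equivariantly to the component of $[V]$ in the $K$-theory space, inducing an isomorphism on $\pi_1$. So $d_2[V]$ is the class of the extension of $\Gamma$ by $L^\times$ formed by the semilinear automorphisms of $V$.

\begin{lemma}\label{lem:inner}
Assume that $\Gamma$ is a $p$-group. Let $M\in\Mot(k)_{\bbZ_p}$ be separable, with $M_L$ trivial. If $\Gamma$ acts trivially on $K_0(M_L)$ and $\partial_\Gamma=0$, then $M$ is trivial.
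\end{lemma}
\begin{proof}
Suppose first that $\Gal(k_\sep/k)$ is a pro-$p$-group. If $A$ is a simple separable algebra, then $\Lambda(U(A))$ is a transitive permutation module over $\bbZ_p$, hence indecomposable. Since $\Lambda$ is faithful, the finite $\bbZ_p$-algebra $\End(U(A))$ is local. By the Krull--Schmidt theorem, $M\simeq\bigoplus_jU(A_j)$ with the $A_j$ simple. They are central, because the Galois action is trivial. The index of $(A_j)_L$ is a power of $p$, and it is prime to $p$ because $U(A_j)_L$ is trivial. So $L$ splits $A_j$, and $\partial_\Gamma=0$ gives $[A_j]=0$.

In general, apply this over the fixed field of a Sylow pro-$p$-subgroup. We find that $M_l$ is trivial for a finite separable extension $l/k$ of degree prime to $p$. By Lemma~\ref{lem:integration}(iii), applied to $\Spec(l)$, the motive $M$ is Artin. An Artin motive with trivial Galois action is trivial.
\end{proof}

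\begin{proposition}\label{prop:Artin}
Let $M\in\Mot(k)_R$ be such that $M_F$ is separable, $M_L$ is trivial, and $\partial_H=0$ for every $H\subset\Gamma$. Then $M$ is Artin.
\end{proposition}
\begin{proof}
Note that the hypotheses are inherited by $M_{L^H}$ for every $H\subset\Gamma$.

Suppose first that $R=\bbZ_p$ and that $\Gamma$ is a $p$-group, and argue by induction on its order. By Lemma~\ref{lem:lattice} and the Krull--Schmidt theorem,
$$\Lambda(M)=\Lambda'\oplus\Lambda'',\qquad\Lambda'=\textstyle\bigoplus_i\bbZ_p[\Gamma/H_i],$$
where the $H_i$ are proper subgroups and $\Gamma$ acts trivially on $\Lambda''$. Put $l_i:=L^{H_i}$ and $M':=\bigoplus_iU(l_i)$. We have $\Hom(U(l_i),M)=\Hom(\one,M_{l_i})$ and $\Hom(M,U(l_i))=\Hom(M_{l_i},\one)$, and $M_{l_i}$ is Artin by induction. By Frobenius reciprocity, the maps $\Lambda'\to\Lambda(M)\to\Lambda'$ therefore lift to morphisms $M'\to M\to M'$. Their composition is the identity, since $M'$ is Artin. Thus $M\simeq M'\oplus M''$ with $\Lambda(M'')=\Lambda''$. Lemma~\ref{lem:inner}, applied over $F$, shows that $M''_F$ is trivial. By Theorem~\ref{thm:split}, $M''$ is separable. Lemma~\ref{lem:inner}, applied over $k$, now shows that $M''$ is trivial.

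If $R=\bbZ_p$ and $\Gamma$ is arbitrary, then $M$ is Artin over the fixed field $l$ of a Sylow $p$-subgroup. Every Artin motive over $l$ is a direct summand of one defined over $k$. Hence $M$ is Artin by Lemma~\ref{lem:integration}(iii), applied to $\Spec(l)$.

Finally, let $R=\bbZ[1/m]$. By Lemma~\ref{lem:lattice}, there is an Artin motive $N$ with $\Lambda(N)=\Lambda(M)$. By the previous case, the maps
$$\Hom(M,N)\longrightarrow\End_\Gamma(\Lambda(M))\longleftarrow\Hom(N,M)$$
become surjective after tensoring with $\bbZ_p$, for every $p\nmid m$. So they are surjective. Let $a$ and $b$ be preimages of the identity. Then $ab=\id$. The endomorphism $\id-ba$ vanishes over $F$, because $M_F$ is separable, and so it is nilpotent by Lemma~\ref{lem:integration}(ii). Hence $M\simeq N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $R:=\bbZ[1/\epsilon(Y)]$, so that a class $\eta$ exists, and let $M:=U(X)\in\Mot(k)_R$. By the universal property of $U$, it suffices to prove the assertions in $\Mot(k)_R$.

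In both items $M_F$ is separable. Choose $L$ as in Lemma~\ref{lem:lattice}, with Galois group $\Gamma$. By that lemma and Shapiro's lemma, the target $H^2(H,\Lambda(M)\otimes L^\times)$ of $\partial_H$ is a direct summand of a finite sum of groups $\Br(L/l)_R$, with $k\subset l\subset L$. This description is compatible with regular extensions of $k$. The sources of the maps $\partial_H$ are finitely generated. So there are finitely many central simple algebras $D_j$, over subfields $l_j\subset L$, such that all the $\partial_H$ vanish over every regular extension $k'/k$ for which $l_jk'$ splits $D_j$ for all $j$. Such an extension is
$$k':=k(Z),\qquad Z:=\textstyle\prod_j\mathrm R_{l_j/k}\,\mathrm{SB}(D_j),$$
where $\mathrm R$ denotes Weil restriction and $\mathrm{SB}$ the Severi--Brauer variety. Note that $\chi(\cO_Z)=1$. Proposition~\ref{prop:Artin}, applied over $k'$ to $Y_{k'}$, shows that $M_{k'}$ is Artin. Hence $M_{k'}\simeq N_{k'}$, where $N$ is the Artin motive over $k$ with $\Lambda(N)=\Lambda(M)$.

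\subsection*{Item (i)}
Here $\Gamma$ acts trivially on $\Lambda(M)$, which has rank $n$. So $M_{k(Z)}$ is trivial of rank $n$, and we apply Theorem~\ref{thm:split} with $Z$ in place of $Y$. If the $B_i$ are split, we apply Theorem~\ref{thm:split} to $Y$ itself.

\subsection*{Item (ii)}
By Lemma~\ref{lem:integration}(iii), $M$ is a direct summand of $N\otimes U(Z)$. The variety $Z$ is a twisted projective homogeneous variety for the quasi-split group $\prod_j\mathrm R_{l_j/k}\mathrm{PGL}_{\deg D_j}$. Hence $U(Z)$ is the motive of a separable algebra; see \cite[Thm.~12.4]{Pa} and \cite[Rk.~2.3]{Ta}. Therefore $M$ is separable.\qed

\subsection*{Proof of Corollary~\ref{cor:iff}}
The conditions are sufficient by Theorem~\ref{thm:main}. To see that they are necessary, take for $Y$ the product of the Weil restrictions to $k$ of the Severi--Brauer varieties of the simple algebras involved.\qed

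\subsection*{Proof of Theorem~\ref{thm:generic}}
Suppose that $U(X_{k(X)})$ is separable. Then $HH_{-i}(X)=0$ for $i>0$. Since $H^i(X,\cO_X)$ is a direct summand of $HH_{-i}(X)$, we obtain $\chi(\cO_X)=1$. So Theorem~\ref{thm:main} applies integrally with $Y=X$, which proves (i).

In (ii), it gives $U(X)\simeq\bigoplus_{i=1}^nU(A_i)$ with $[A_i]\in\Br(k(X)/k)$. If $[A]\in\Br(k(X)/k)$, then $A$ splits over $X$, and so $U(X)\otimes U(A)\simeq U(X)$. By \cite[Thm.~2.19(iv)]{TV}, two sums of motives of central simple algebras are isomorphic if and only if, for every $p$, the $p$-primary components of their Brauer classes form the same multiset. Hence the multiset of $p$-primary components of the $[A_i]$ is invariant under translation by the $p$-primary part of $\Br(k(X)/k)$. All elements of this $p$-primary part therefore occur, with the same multiplicity. It follows that $\Br(k(X)/k)$ is finite of order dividing $n$, and a second application of the same criterion gives the formula.\qed

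\subsection*{Proof of Corollary~\ref{cor:surfaces}}
Rank, determinant and Euler characteristic identify the Galois module $K_0(X_{k_\sep})$ with $\bbZ\oplus\Pic(X_{k_\sep})\oplus\bbZ$. So the condition is necessary. Conversely, Gille \cite{Gi} proved that if it holds and the surface has a zero-cycle of degree one, then its Chow motive is a direct summand of a sum of Tate twists of motives of finite \'etale schemes. Apply this to $X_{k(X)}$, and conclude by Lemma~\ref{lem:Chow} and Theorem~\ref{thm:generic}(i).\qed

\section{Proof of Theorem~\ref{thm:sharp}}

Let $e_1,\ldots,e_4$ be the roots of $q$. Let $P$ be the blow-up of $\bbP^1_\bbC\times\bbP^1_\bbC$ at the points $(e_i,e_j)$, with exceptional curves $E_{ij}$. Let $C_i$ and $C_{4+j}$ be the strict transforms of the lines $x_1=e_i$ and $x_2=e_j$. These eight curves are disjoint. Their union $C$ is the zero scheme of the section $f:=q(x_1)q(x_2)(dx_1\wedge dx_2)^{-2}$ of $\omega_P^{-2}$. Let $\pi\colon W\to P$ be the conic bundle
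$$uv=fw^2$$
in the bundle of lines in $\omega_P^{-1}\oplus\omega_P^{-1}\oplus\cO_P$. The group $G:=\Gal(L/k)=\{1,\sigma\}$ acts on $W$ by exchanging $u$ and $v$. We put $X:=(W\times_\bbC\Spec L)/G$. Setting $u,v=y\pm\sqrt t\,z$, we see that $X$ is a smooth projective model of the given threefold. Conic bundles of this shape were used in \cite{BW} to study rationality.

\subsection*{Item (i)}
The singular points of the fibres over $C$ are fixed by $G$, and so give $k$-points of $X$. The map $[u:v:w]\mapsto[u:w]=[fw:v]$ exhibits $W$ as the blow-up of a $\bbP^1$-bundle over $P$ along a copy of $C$. So $W$ has a full exceptional collection and its Chow motive is split. In particular, $\CH^*(W)=H^*(W,\bbZ)$, this group does not change under field extension, and $K_0(W)$ agrees with topological $K$-theory.

Let $D_\nu:=\pi^{-1}(C_\nu)\cap\{u=0\}$ be the exceptional divisors, and let $\Sigma:=\{v=w=0\}$. Then $\Pic(W)=\Pic(P)\oplus\bbZ\Sigma\oplus\bigoplus_\nu\bbZ D_\nu$. The rational section $u/w$ of $\pi^*\omega_P^{-1}$ has divisor $\sigma\Sigma-\Sigma+\sum D_\nu$. Hence
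\begin{equation}\label{eq:sigma}
(1-\sigma)\Sigma=K_P+\textstyle\sum_\nu D_\nu,\qquad(1-\sigma)D_\nu=2D_\nu-C_\nu.
\end{equation}
Let $\alpha=\alpha_0+a\Sigma+\sum b_\nu D_\nu$, with $\alpha_0\in\Pic(P)$. If $(1+\sigma)\alpha=0$, then $a=0$ and $2\alpha_0+\sum b_\nu C_\nu=0$. Intersecting with $E_{ij}$ shows that $b_i+b_{4+j}$ is even, so all the $b_\nu$ have the same parity. Modulo the elements \eqref{eq:sigma} we may then assume that they vanish, which forces $\alpha=0$. Thus $H^1(G,\Pic W)=0$. If instead $(1-\sigma)\alpha=0$, then $a=-2b_\nu$ for all $\nu$. This gives
\begin{equation}\label{eq:invariants}
\Pic(W)^G=\Pic(P)\oplus\bbZ(\Sigma+\sigma\Sigma).
\end{equation}

A lattice over a group of order two is a permutation module if and only if its $H^1$ vanishes. So $\CH^1(W)$ and its dual $\CH^2(W)$ are permutation modules. The same holds for $K_0(X_L)=K_0(W)$, which has a filtration with quotients $\CH^i(W)$.

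\subsection*{Items (ii) and (iii)}

\begin{lemma}\label{lem:diagonal}
The class $[\cO_\Delta]\in K_0(X\times X)/2$ is not a sum of external products and of a transfer from $L$.
\end{lemma}
\begin{proof}
The scheme $\Spec L$ is the generic point of the affine line on which $G$ acts through the sign character $\sgn$. By homotopy invariance and localization, we have $K_0(X^n)=K_0^G(W^n)/(1-\sgn)$, and transfer from $L$ corresponds to induction from the trivial group. If the lemma were false, we would therefore have
$$[\cO_\Delta]=\textstyle\sum_i\alpha_i\boxtimes\beta_i+\mathrm{Ind}(\zeta)+(1-\sgn)\xi+2\xi'\quad\text{in }K_0^G(W\times W).$$
Let both sides act as correspondences on the finitely generated group $K^0_{G,\mathrm{top}}(W)$, and let $Q$ be the quotient of this group by the algebraic classes. The left-hand side acts as the identity. The image of $\alpha_i\boxtimes\beta_i$ lies in $R(G)\beta_i$. The image of $\mathrm{Ind}(\zeta)$ consists of induced classes, which are algebraic because $K^0_{\mathrm{top}}(W)=K_0(W)$. Hence $Q=(1-\sgn)Q+2Q$. Since $(1-\sgn)^2=2(1-\sgn)$, we obtain $Q=2Q$, and so $Q$ is finite.

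Restriction to the fixed locus, followed by $\sgn\mapsto-1$, defines a map $K^0_{G,\mathrm{top}}(W)\to K^0_{\mathrm{top}}(W^G)$. It preserves algebraic classes, and it is rationally surjective by the localization theorem \cite[Prop.~4.1]{Se}. So $H^2(W^G,\bbQ)$ is spanned by algebraic classes. But $W^G$ is the double cover $u^2=fw^2$ of $P$, and $H^2(W^G,\cO)$ contains $H^2(P,\omega_P)\neq0$. This is a contradiction.
\end{proof}

By Tsen's theorem, every separable motive over $k$ is Artin. If $U(X)$ were separable, it would therefore be a sum of copies of $U(k)$ and $U(L)$, by item (i). This contradicts Lemma~\ref{lem:diagonal} and proves (ii).

Choose a homogeneous basis $(z_i)$ of $\CH^*(W)$ permuted by $G$, with Poincar\'e dual basis $(z_i^*)$. For each free orbit, the cycles $z_i$ and $z_i^*$ on $X_L$ split off a Tate twist of the motive of $\Spec L$ from the Chow motive of $X$. The complement of these summands is split over $L$, with trivial Galois action, and hence split with rational coefficients. If its $K_0/2$-motive were split, Lemma~\ref{lem:diagonal} would again fail. This proves (iii).

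\subsection*{Item (iv)}
We proceed in three steps. The first one was suggested by the results of Koll\'ar and Tian \cite{KT} on one-cycles.

\smallskip\noindent\emph{Step 1: invariant cycles.}
Let $\beta\in\Pic(P)/2$ have even intersection with every $C_\nu$. Represent it by a line bundle $\cN$ such that $\cN$ and $\cN(-C)$ are very ample and $H^1(P,\cN(-C))=0$. On each $(C_\nu)_k\simeq\bbP^1_k$, choose a section of $\cN$ whose zeros are simple and have residue field $L$. These sections extend to $P_k$. By Bertini's theorem, a general extension vanishes along a smooth geometrically connected curve $B_\beta\subset P_k$. Both $x_1$ and $x_2$ are nonconstant on $B_\beta$.

The quaternion class $(t,q(x_1)q(x_2))$ is unramified on $B_\beta$, because $t$ is a square at the points of $B_\beta\cap C$. Now every class in $\Br(B_\beta)$ is killed by a finitely generated regular extension of $k$. Indeed, its image in $H^1(k,\Pic(B_{\beta,\overline k}))$ comes from a torsor under the Jacobian. Over the function field of this torsor the class becomes constant, and it is then killed by a Severi--Brauer variety. There are finitely many $\beta$, so one regular extension $F$ kills all these quaternion classes. By resolution of singularities, $F=k(Y)$ with $Y$ smooth, projective and geometrically connected. Each $(B_\beta)_F$ lifts to a curve in $X_F$.

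We claim that $\CH^*(X_F)\to\CH^*(W)^G$ is surjective. For divisors this follows from \eqref{eq:invariants}, and for zero-cycles from $X(k)\neq\emptyset$. Let $z$ be an invariant one-cycle class. Then $\pi_*z\cdot C_\nu=z\cdot(D_\nu+\sigma D_\nu)$ is even. After subtracting the lift of some $B_\beta$, we may assume that $\pi_*z\in2\Pic(P)$. By \eqref{eq:invariants}, $z$ then has even intersection with every invariant divisor class. Expanding $z$ in the dual of a permutation basis of $\Pic(W)$, we see that $z=z'+\sigma z'$ for some $z'$. So $z$ is a transfer from $LF$, which proves the claim.

\smallskip\noindent\emph{Step 2: zero-cycles.}
Let $D\subset X$ be the preimage of the union of the following curves in $\bbP^1\times\bbP^1$: the images of the $B_\beta$, the lines $x_1=e_1$ and $x_2=e_1$, and the curves $\bbP^1\times x_2(B_\beta\cap x_1^{-1}(e_1))$. Put $K:=F(X)$. We show that the generic point of $X_F$ vanishes in $\CH_0(X_K\setminus D_K)$.

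Let $\mathrm N$ denote the norm of $LK/K$. Write the generic point as $(\tau_1,\tau_2,\zeta_0)$, with $\mathrm N(\zeta_0)=q(\tau_1)q(\tau_2)$, and put $\lambda:=q(\tau_1)$. Let $x\colon S\to\bbP^1_K$ be the Ch\^atelet surface $\mathrm N(\zeta)=\lambda q(x)$, let $o\in S(K)$ be the singular point of the fibre over $e_1$, and let $A_0(S)\subset\CH_0(S)$ be the subgroup of degree zero. The closure of the graph of the rational map
$$S\times S\dashrightarrow X_K,\qquad((x_1,\zeta_1),(x_2,\zeta_2))\mapsto(x_1,x_2,\zeta_1\zeta_2/\lambda)$$
defines a bilinear pairing $\langle-,-\rangle\colon\CH_0(S)\times\CH_0(S)\to\CH_0(X_K\setminus D_K)$. This closure lies in the fibre product over $\bbP^1\times\bbP^1$. In particular $\langle o,-\rangle=\langle-,o\rangle=0$. The generic point is the value of the pairing on the $K$-points $(\tau_1,\lambda)$ and $(\tau_2,\zeta_0)$. So it suffices to prove that the pairing vanishes on $A_0(S)\times A_0(S)$.

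Let $V$ be the space of vectors of even weight in $\bbF_2^4$, modulo $(1,1,1,1)$. It has dimension two, and the dot product on it is nondegenerate. Given $v\in V$, choose an integral lift with $\sum v_i=0$ and put $g_v:=\prod_i(x-e_i)^{v_i}$. We use the following two facts, summarized in \cite[\S3]{Da}.
\begin{itemize}
\item[(a)] Every element of $A_0(S)$ is of the form $c-o$ with $c\in S(K)$; see \cite[Th\'eor\`eme~C]{CTC}.
\item[(b)] The formula $\Theta_v(\xi):=g_v(x_*\xi)$, for $\xi$ in general position, defines an injective homomorphism $\Theta\colon A_0(S)\to\Hom(V,K^\times/\mathrm N(LK)^\times)$; see \cite[\S IV]{CTS} and \cite{CT}.
\end{itemize}

Fix vectors $a,b\in\bbF_2^4$ of even weight and let $\beta:=\sum a_ib_jE_{ij}$. This class has even intersection with every $C_\nu$. By the choice of $F$, the pull-backs of $S$ along $x_1,x_2\colon(B_\beta)_K\to\bbP^1_K$ have isomorphic generic fibres. A common smooth projective model $\widetilde S\to(B_\beta)_K$ then has two morphisms $\pi_1,\pi_2\colon\widetilde S\to S$, lying over $x_1$ and $x_2$. Let $\varphi_\beta:=\pi_{2*}\pi_1^*$, an endomorphism of $\CH_0(S)$. By the definition of $D$, we have $\langle c,\varphi_\beta c\rangle=0$ for $c\in S(K)$, and $\langle-,\varphi_\beta o\rangle=0$. Together with (a), this gives
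\begin{equation}\label{eq:quadratic}
\langle\xi,\varphi_\beta\xi\rangle=0\quad\text{for all }\xi\in A_0(S).
\end{equation}

For $\xi$ in general position we have $x_*\varphi_\beta\xi=x_{2*}x_1^*x_*\xi$. Thus $\Theta_v(\varphi_\beta\xi)=g(x_*\xi)$, where $g$ is the norm of $x_2^*g_v$ along $x_1$. The divisor of $g$ is
$$\textstyle\sum_{i,j}(B_\beta\cdot E_{ij})\,v_j\,[e_i]+\sum_jv_j\,x_{1*}(B_\beta\cap C_{4+j}).$$
The second sum is the direct image of a divisor on $\bbP^1_{LK}$, and $B_\beta\cdot E_{ij}\equiv a_ib_j$ modulo $2$. Hence $g$ is the product of $g_{(b\cdot v)a}$, a constant, and the norm of a function on $\bbP^1_{LK}$. Since $\xi$ has degree zero, we obtain $\Theta_v(\varphi_\beta\xi)=\Theta_{(b\cdot v)a}(\xi)$.

The maps $v\mapsto(b\cdot v)a$ span $\End(V)\simeq M_2(\bbF_2)$. By (b), there are therefore sums $\varepsilon_{ij}$ of operators $\varphi_\beta$, for $i,j\in\{1,2\}$, which form a system of matrix units on $A_0(S)$. Polarizing \eqref{eq:quadratic} gives $\langle\xi,\varepsilon_{ij}\xi'\rangle=-\langle\xi',\varepsilon_{ij}\xi\rangle$. With $i':=3-i$, we deduce that
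$$\langle\varepsilon_{ii}\xi,\varepsilon_{jj}\xi'\rangle=\langle\varepsilon_{ii}\xi,\varepsilon_{ji'}\varepsilon_{i'j}\xi'\rangle=-\langle\varepsilon_{i'j}\xi',\varepsilon_{ji'}\varepsilon_{ii}\xi\rangle=0.$$
Summing over $i$ and $j$ yields $\langle\xi,\xi'\rangle=0$, as required.

\smallskip\noindent\emph{Step 3: the diagonal.}
By Step 2 and localization, the diagonal $\Delta\in\CH^3(X_F\times X_F)$ is a sum of cycles supported on $X_F\times D'$ and on $D'\times X_F$, for some divisor $D'$. Lift these cycles to a smooth projective envelope of $D'$. It follows that the Chow motive of $X_F$ is a direct summand of a sum of Tate twists of motives of smooth projective varieties $T_j$ of dimension at most two.

The morphisms of Chow motives which vanish over $LF$ form an ideal. By Rost nilpotence in dimension at most two and characteristic zero \cite{RS}, the endomorphisms of each $T_j$ in this ideal are nilpotent. Hence the ideal is contained in the radical of the additive category generated by the Tate twists of the $T_j$. In particular, an endomorphism of the Chow motive of $X_F$ which becomes the identity over $LF$ is invertible.

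Over $LF$ we have $\Delta=\sum_iz_i\times z_i^*$. The terms with $z_i$ invariant lift to external products over $F$, by Step 1. The remaining terms add up to transfers of external products from $LF$. We obtain a correspondence $\Pi$ over $F$ which is a sum of external products and of such transfers, and which is invertible by the preceding paragraph. Then $\Delta=\Pi^{-1}\circ\Pi$ is of the same form. By Lemma~\ref{lem:Chow}, $U(X_F)$ is Artin. Its Galois module is a permutation module by item (i), so it is the motive of a commutative separable algebra.\qed

\end{document}
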